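\documentclass[aps,prb,preprint,eqsecnum]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Conductance and effective charge at finite temperatures for nonuniform multicomponent systems with fractional exclusion statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Linear two-terminal transport is solved at arbitrary temperature for a multicomponent wire whose statistical interaction and potential vary slowly in space. The starting point is the kinetic equation of generalized hydrodynamics. We show that the interior of the wire enters through only one number $w_\alpha$ per species. For leads with ideal statistics $G$ and bare charges $t$, the conductance is $(e^2/h)\,t^T(G+W)^{-1}t$, where $W={\rm diag}(w_\alpha)$. For electrons with contact repulsion and free leads this becomes a continued fraction, valid for all couplings, barrier heights and temperatures. Repulsion adds between $0$ and $h/4e^2$ to the Landauer resistance, and both bounds are sharp. The spin-incoherent plateau of an adiabatic wire is therefore $4e^2/3h$, rather than the conjectured $e^2/h$. The prefactor of the activated low-temperature resistance is also determined.
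\end{abstract}
\maketitle

\section{Introduction}

Haldane's exclusion statistics characterizes an interacting system by the number of states that each particle takes from the others \cite{HAL}. In one dimension its thermodynamics includes that of the Bethe-ansatz models \cite{WU}. Fukui and Kawakami \cite{FK} expressed the transport coefficients of a uniform $M$-component system at zero temperature through the bare charges $t_\alpha$ and the dressed charge matrix ${\cal Z}$. Their conductance, in units of $e^2/h$, is
\begin{equation}
\sigma=t^T{\cal Z}{\cal Z}^Tt .
\label{OLD}
\end{equation}
It defines the effective charge $e^*=e\sigma/M$, and equals $t^TG^{-1}t$ for ideal statistics with matrix $G$.

Two extensions are now well understood. For a uniform wire at finite temperature, the conductance is known for ideal statistics \cite{RK} and, through generalized hydrodynamics (GHD) \cite{GHD}, for momentum-dependent interactions \cite{DS}. GHD has also been developed for the spin-1/2 Fermi gas \cite{YGGHD}. For a nonuniform wire in the Luttinger-liquid limit, the conductance is fixed by the leads \cite{LEADS}.

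Less is known when the wire is nonuniform and the temperature is arbitrary. H\"ubner \cite{HUB} formulated scattering by a smooth barrier as a self-consistent problem in GHD for one species, and solved it for hard rods. For electrons, Matveev \cite{MAT} showed that reflected spin excitations add to the resistance. With $J$ the exchange energy in the wire, he found a correction proportional to $e^{-\pi J/2T}$ at $T\ll J$, with an undetermined prefactor, and a plateau $\sigma=1$ at $J\ll T\ll E_F$. The crossover was computed only for an XY spin chain. As Meyer and Matveev explain \cite{MM}, the plateau value rests on the conjecture that every scatterer which reflects all spin excitations gives the same resistance.

In this paper we solve the linearized kinetic equation for a nonuniform multicomponent wire at any temperature. We obtain the electrical and thermal coefficients, with (\ref{OLD}) as the uniform zero-temperature case. For electrons we find the whole crossover and the missing prefactor, and show that the conjecture fails in this kinetic theory. The kinetic equation is our physical input; we do not derive it from the Schr\"odinger equation.

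Section II sets up the problem. In Sec.~III we compute the response to a static bias and construct a dressed charge operator. The transport coefficients follow in Sec.~IV and are applied in Sec.~V. Section VI contains a summary, and the appendices supply the estimates needed for electrons.

\section{Exclusion statistics in a nonuniform wire}

We put $\hbar=k_B=1$. At position $x$, species $\alpha=1,\dots,M$ has an even bare energy $\epsilon^0_\alpha(x,k)$, and the statistical interaction is
\begin{equation}
g_{\alpha\beta}(x,k)=\delta_{\alpha\beta}\delta(k)+K_{\alpha\beta}(x,k).
\end{equation}
Here $K_{\alpha\beta}=K_{\beta\alpha}$ is an even integrable function of $k$ plus a multiple of $\delta(k)$. The parameters vary over a finite interval and are constant in the left and right leads outside it. We write
\begin{equation}
\Gamma=\int K\,dk,\qquad G=1+\Gamma .
\end{equation}
The phase shift $\theta$ is the odd function with $\theta'=-K$, so that $\theta(\pm\infty)=\mp\Gamma/2$. A prime means $\partial_k$, and $*$ means convolution in $k$, with a sum over species where appropriate. Quantities with one index act as diagonal matrices when they multiply a vector.

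The particle and hole densities obey $\rho+\rho^{(h)}=t/2\pi-K*\rho$. In terms of the occupation $n=\rho/(\rho+\rho^{(h)})$, the quasiparticle energy is given by
\begin{equation}
E=\epsilon^0+\theta*(nE').
\label{EN}
\end{equation}
A stationary state of a slowly varying wire satisfies
\begin{equation}
\partial_kE_\alpha\,\partial_xn_\alpha-\partial_xE_\alpha\,\partial_kn_\alpha=0 .
\label{KIN}
\end{equation}
This is GHD with a varying potential and interaction \cite{FORCE}, written in the Hamiltonian form used in Ref.~\cite{HUB}. Indeed, (\ref{EN}) and (\ref{KIN}) give
\begin{equation*}
E'+K*(nE')=\partial_k\epsilon^0,\qquad
\partial_xE+K*(n\partial_xE)=\partial_x\epsilon^0+\partial_x\theta*(nE'),
\end{equation*}
which are the dressing equations for the velocity and the force. The electric and heat currents are \cite{GHD}
\begin{equation}
J_c=\frac{e}{2\pi}\,t^TI,\qquad I_\alpha=\int n_\alpha E_\alpha'\,dk,\qquad
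J_Q=\frac1{2\pi}\sum_\alpha\int(E_\alpha-\mu t_\alpha)n_\alpha E'_\alpha\,dk .
\label{CUR}
\end{equation}
In $J_Q$ we have replaced $\epsilon^0$ by $E$, which is allowed because $\theta$ is odd in $k$ and symmetric in its indices.

In equilibrium, $\eta=(1-n)/n$ and $\ell=\ln(1+1/\eta)$ solve at each $x$ the thermodynamic equations \cite{WU}
\begin{equation}
\ln\eta=(\epsilon^0-\mu t)/T+K*\ell .
\label{TBA}
\end{equation}
We impose the following conditions, which will be checked in the applications.

(a) The equilibrium occupation $n_\alpha(x,k)$ is continuous, continuously differentiable and even in $k$, and strictly decreasing in $|k|$ to a limit $n^\infty_\alpha$ independent of $x$, $\mu$ and $T$.

(b) Each species is either \emph{unbounded}, with $\epsilon^0_\alpha\to\infty$ and $n^\infty_\alpha=0$, or \emph{neutral}, with $t_\alpha=\epsilon^0_\alpha=0$. Entries of $\Gamma$ with a neutral index do not depend on $x$. This allows both the symmetric and the hierarchical basis of Ref.~\cite{FK}.

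(c) Dressing is well defined: $f\mapsto f+nK*f$ is invertible on integrable functions.

Since $n(\ln\eta)'=-\ell'$ and $\theta*\ell'=\Gamma\ell^\infty-K*\ell$, the equilibrium solution of (\ref{EN}) is
\begin{equation}
E=\mu t+Tq,\qquad q_\alpha=\ln\frac{1-n_\alpha}{n_\alpha}-(\Gamma\ell^\infty)_\alpha .
\label{Q}
\end{equation}
Thus $n_\alpha$ is the same function of $E_\alpha$ at every $x$, and (\ref{KIN}) holds. Note that $n_\alpha q_\alpha\to0$ as $|k|\to\infty$. For neutral species this follows from the limit of (\ref{TBA}).

The velocity $E'/[2\pi(\rho+\rho^{(h)})]$ has the sign of $k$. The reservoirs therefore fix $n$ for $k>0$ in the left lead and for $k<0$ in the right lead, as in the usual two-reservoir problem \cite{GHD}. These incoming occupations are thermal, with parameters $\mu+\delta\mu_{L,R}$ and $T+\delta T_{L,R}$.

\section{Corrections due to a static bias}

We now work to first order in the bias, and from here on $n$ denotes the equilibrium occupation. Define
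\begin{equation}
\delta n=\frac{n(1-n)}{T}\psi,\qquad \chi=\delta E,\qquad \phi=\psi+\chi,\qquad f=\delta(nE').
\end{equation}
As in Fermi-liquid theory, $\phi$ measures the deviation from local equilibrium. Varying (\ref{EN}) gives
\begin{equation}
\chi=\theta*f,\qquad f=-\psi n'+n\chi'=-\phi n'+(n\chi)' .
\label{LIN}
\end{equation}
In particular,
\begin{equation}
f+nK*f=-\psi n',\qquad \chi(\pm\infty)=\mp\tfrac12\Gamma I,\qquad I=\int f\,dk .
\label{DRESS}
\end{equation}
The linearization of (\ref{KIN}) is $\partial_kE\,\partial_x\phi-\partial_xE\,\partial_k\phi=0$. We use it in integrated form: $\phi_\alpha$ is constant on each connected level curve of $n_\alpha$ in the $(x,k)$ plane. By (\ref{Q}), the thermal state of a reservoir has $\psi$ even in $k$, $I=0$, and
\begin{equation}
\phi=b_{L,R}\equiv t\,\delta\mu_{L,R}+q\,\delta T_{L,R}.
\label{RES}
\end{equation}

It is natural to label a channel by its species and its occupation $u=n_\alpha(x,k)$. A function of $k$ then becomes a pair $\phi_\pm(u)$, for $k>0$ and $k<0$, in the real Hilbert space
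\begin{equation}
{\cal H}_x=\bigoplus_\alpha L^2\big((n^\infty_\alpha,n_\alpha(x,0)),du\big).
\end{equation}
Put $\phi_{e,o}=(\phi_+\pm\phi_-)/2$ and $j=\phi_+-\phi_-$. Integration of (\ref{LIN}) yields
\begin{equation}
I_\alpha=\int j_\alpha\,du-n^\infty_\alpha(\Gamma I)_\alpha .
\label{IJ}
\end{equation}
The variation of the integrand of $J_Q$ is $T(\chi nq'+qf)=T[(nq\chi)'-q\phi n']$, and the total derivative integrates to zero. Since also $t_\alpha n^\infty_\alpha=0$, we have
\begin{equation}
J_c=\frac e{2\pi}\langle t,j\rangle,\qquad J_Q=\frac T{2\pi}\langle q,j\rangle .
\label{JJ}
\end{equation}

The shape of the level curves is decided by the numbers
\begin{equation}
n^*_\alpha=\min_x n_\alpha(x,0)=\frac1{1+w_\alpha},\qquad w_\alpha=\max_x\eta_\alpha(x,0).
\label{W}
\end{equation}
If $u<n^*_\alpha$, the two branches of the curve cross the whole wire without meeting. We call this channel open; each of $\phi_\pm$ has the same value in both leads. If $u>n^*_\alpha$, the two branches coming from a lead join at the first point where $n_\alpha(x,0)=u$. This channel is closed, and $j=0$ in it. Curves that reach neither lead also have $j=0$.

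The wire thus imposes conditions on $\phi$, whereas the reservoirs impose conditions on $\psi$. To relate the two, fix $x$. By condition (c), Eqs.~(\ref{DRESS}) and (\ref{LIN}) determine $\phi$ from any square-integrable $\psi$. This map preserves parity in $k$, so it defines two operators on ${\cal H}_x$:
\begin{equation}
\phi_e=Y\psi_e,\qquad \phi_o=Z\psi_o .
\end{equation}
The map $\psi\mapsto\chi$ is bounded from $L^2$ to $L^\infty$ on a space of finite measure, and hence is Hilbert--Schmidt. Therefore $Z-1$ is compact.

Next we use the antisymmetry of the phase shift:
\begin{align}
0=\sum_\alpha\int\chi_\alpha f_\alpha\,dk
&=\frac12\sum_\alpha\int(\phi_\alpha^2-\psi_\alpha^2)(-n'_\alpha)\,dk\nonumber\\
&=2\langle\phi_e,\phi_o\rangle-2\langle\psi_e,\psi_o\rangle .
\end{align}
Here $n\chi\chi'$ was integrated by parts, and the boundary term vanishes because $\chi(\infty)=-\chi(-\infty)$. As $\psi_e$ and $\psi_o$ are arbitrary, $Y^TZ=1$. So $Z$ is injective, and by the Fredholm alternative it is invertible. We arrive at
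\begin{equation}
Y=(Z^T)^{-1}.
\label{DUAL}
\end{equation}
We call $Z$ the dressed charge operator. Equation (\ref{DUAL}) is the finite-temperature form of the duality between number and current excitations \cite{FK}.

\section{Transport coefficients and effective charge}

\subsection{General leads}

By (\ref{RES}), the boundary conditions are $\psi_e+\psi_o=Y_L^{-1}b_L$ on the left and $\psi_e-\psi_o=Y_R^{-1}b_R$ on the right. With (\ref{DUAL}) they become
\begin{equation}
\phi_e^L=b_L-\tfrac12(Z_LZ_L^T)^{-1}j,\qquad
\phi_e^R=b_R+\tfrac12(Z_RZ_R^T)^{-1}j .
\label{BC}
\end{equation}
Let $\Pi$ denote restriction to the open channels, and $\Pi^T$ extension by zero. The remaining condition $\Pi\phi^L_e=\Pi\phi_e^R$ reads
\begin{equation}
{\cal R}j=t\,\Delta\mu+q\,\Delta T,\qquad
{\cal R}=\frac12\sum_{i=L,R}\Pi\,(Z_iZ_i^T)^{-1}\,\Pi^T ,
\label{ROP}
\end{equation}
where $\Delta\mu=\delta\mu_L-\delta\mu_R$ and $\Delta T=\delta T_L-\delta T_R$.

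The operator ${\cal R}$ is symmetric and bounded below by a positive constant, so $j$ exists and is unique. Conversely, this $j$ and (\ref{BC}) define $\phi$ in the leads. We continue $\phi$ along the level curves, set it to zero on those that reach neither lead, and recover $\psi$ at each $x$ by inverting $Y$ and $Z$. Hence a stationary solution exists, and all solutions carry the same currents. From (\ref{JJ}),
\begin{equation}
\begin{pmatrix}J_c/e\\ J_Q/T\end{pmatrix}
=\frac1{2\pi}
\begin{pmatrix}
\langle t,{\cal R}^{-1}t\rangle&\langle t,{\cal R}^{-1}q\rangle\\
\langle q,{\cal R}^{-1}t\rangle&\langle q,{\cal R}^{-1}q\rangle
\end{pmatrix}
\begin{pmatrix}\Delta\mu\\ \Delta T\end{pmatrix}.
\label{MAIN}
\end{equation}
\emph{The interior of the wire enters only through the $M$ equilibrium numbers $w_\alpha$.} The conductance $\sigma=\langle t,{\cal R}^{-1}t\rangle$ satisfies $1/\sigma=\min\langle j,{\cal R}j\rangle$, the minimum being taken over open-channel currents with $\langle t,j\rangle=1$. For given leads, increasing any $w_\alpha$ therefore cannot increase $\sigma$.

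In a uniform wire all channels are open, and $\sigma=\langle t,ZZ^Tt\rangle$. Here $Z^Tt=Y^{-1}t$ is the value of $\psi$ for a unit shift of $\mu$. By (\ref{TBA}) it is the solution of $t^{\rm dr}=t-K*(nt^{\rm dr})$. Thus
\begin{equation}
\sigma=\sum_\alpha\int_0^\infty(t_\alpha^{\rm dr})^2(-n_\alpha')\,dk,
\end{equation}
which is the known GHD result \cite{DS}. At zero temperature, with Fermi points $Q_\alpha$, it becomes $\sum_\alpha t^{\rm dr}_\alpha(Q_\alpha)^2$. This is (\ref{OLD}).

\subsection{Ideal leads}

The inverse of ${\cal R}$ can be found explicitly when the leads have ideal statistics, $g=G_{L,R}\,\delta(k)$, with $G_{L,R}$ positive semidefinite. The interaction inside the wire remains general.

In the left lead $\theta=-\frac12\Gamma_L\,{\rm sgn}\,k$. With $P(k)=\int_k^\infty f\,dk'$, we have $\chi=\Gamma_LP-\frac12\Gamma_LI$. Equation (\ref{DRESS}) then takes the two equivalent forms
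\begin{equation}
(1+n\Gamma_L)P'=\psi n',\qquad
\big[(1+n\Gamma_L)P\big]'=\big(\phi+\tfrac12\Gamma_LI\big)n' .
\end{equation}
The matrix $1+n\Gamma_L=n(G_L+\eta)$ is injective, and $P(\infty)=0$. So $\psi$ and $\phi+\frac12\Gamma_LI$ determine each other on $k>0$, without reference to $k<0$. The reservoir state has $I=0$. Treating the right lead in the same way, we find that the boundary conditions are equivalent to
\begin{equation}
\phi_+^L=b_L-\tfrac12\Gamma_LI,\qquad \phi_-^R=b_R+\tfrac12\Gamma_RI .
\label{IBC}
\end{equation}
The vector $I$ is the same in both leads. Indeed, by (\ref{IJ}) and condition (b), the difference is annihilated by $1+n^\infty\Gamma_L$, which is also injective.

Let $\bar\Gamma=(\Gamma_L+\Gamma_R)/2$, $\bar G=1+\bar\Gamma$ and $W={\rm diag}(w_\alpha)$. On open channels (\ref{IBC}) gives $j=t\Delta\mu+q\Delta T-\bar\Gamma I$. We insert this in (\ref{IJ}) and divide by $n^*_\alpha$:
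\begin{equation}
(\bar G+W)I=t\,\Delta\mu+\bar q\,\Delta T,\qquad
\bar q_\alpha=\frac1{n^*_\alpha}\int_{n_\alpha^\infty}^{n_\alpha^*}q_\alpha\,du .
\label{NET}
\end{equation}
Consequently the conductance and the two-terminal effective charge are
\begin{equation}
\sigma=M\frac{e^*}{e}=t^T(\bar G+W)^{-1}t .
\label{COND}
\end{equation}
Substituting $j$ in (\ref{JJ}) gives the other coefficients,
\begin{align}
\langle t,{\cal R}^{-1}q\rangle&=t^T(\bar G+W)^{-1}\bar q,\nonumber\\
\langle q,{\cal R}^{-1}q\rangle&=\bar q^{\,T}(\bar G+W)^{-1}\bar q
+\sum_\alpha\Big[\int_{n_\alpha^\infty}^{n_\alpha^*}q_\alpha^2\,du-n^*_\alpha\bar q_\alpha^2\Big].
\label{HEAT}
\end{align}
Equations (\ref{MAIN}), (\ref{COND}) and (\ref{HEAT}) are our general results. They hold at every $T>0$.

\section{Applications}

\subsection{Ideal fractional exclusion statistics}

For a uniform one-component system, (\ref{COND}) gives $\sigma=1/(g+w)$. This is Wu's distribution at the band bottom, as found in Refs.~\cite{RK}.

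Consider next the hierarchical matrix of the SU($M$) $1/r^2$ model \cite{FK}. It is tridiagonal, with diagonal $(2p+1,2,\dots,2)$, $p\ge0$, and neighboring entries $-1$. Take $t=(1,0,\dots,0)^T$ and $\epsilon^0=t\,[k^2/2+V(x)]$. Positivity of $G$ gives condition (c). Differentiation of (\ref{TBA}) gives $n(\ln\eta)'=(G+\eta)^{-1}t\,k/T$, and all entries of this inverse are positive, which gives the monotonicity in (a). We obtain
\begin{equation}
\sigma=\cfrac1{2p+1+w_1-\cfrac1{2+w_2-\cfrac1{\ddots-\cfrac1{2+w_M}}}}\ .
\end{equation}
At $k=0$, (\ref{TBA}) implies $\ell\ge G^{-1}t\,(\mu-V)/T$ componentwise. If $\mu>\max V$, all $w_\alpha$ therefore vanish as $T\to0$, and $\sigma$ tends to the Jain fraction $M/(2Mp+1)$.

\subsection{Correlated electron systems}

We now consider spin-1/2 fermions in zero magnetic field,
\begin{equation}
H=\sum_i\big[-\partial_i^2+V(x_i)\big]+2\sum_{i<l}c(x_i)\,\delta(x_i-x_l),
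\end{equation}
where $c\ge0$ and $V$ are smooth and $c=0$ in the leads. We set $\delta T_{L,R}=0$.

The species are the charge, $\alpha=0$, with $t_0=1$ and $\epsilon^0_0=k^2+V$, and neutral spin strings $m=1,2,\dots$. Their statistical interaction is \cite{TAK}
\begin{equation}
g_{00}=\delta,\qquad g_{0m}=-a_m,\qquad
g_{ml}=A_{ml}\equiv a_{|m-l|}+2a_{|m-l|+2}+\dots+2a_{m+l-2}+a_{m+l},
\end{equation}
where $a_m$ has Fourier transform $e^{-mc|\omega|/2}$. The leads thus have ideal statistics, and for every $c$
\begin{equation}
G_{00}=1,\qquad G_{0m}=-1,\qquad G_{ml}=2\min(m,l).
\end{equation}
We shall also need the kernel $s(k)=1/[2c\cosh(\pi k/c)]$. Its integral is $1/2$, and it becomes $\delta/2$ at $c=0$.

At a given $x$ define
\begin{equation}
z=e^{(\mu-V)/T},\qquad y=\exp[-(s*\ell_0)(0)] .
\end{equation}
In Appendix A we show that the equilibrium state is unique, satisfies (a) and (b), and obeys
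\begin{equation}
\frac1{1+z}\le y\le1,\qquad (m+y)^2\le1+\eta_m\le(m+1)^2,\qquad
\frac{y}{z(1+y)}\le\eta_0(0)\le\frac1{2z}.
\label{BOUNDS}
\end{equation}
At $c=0$ and $k=0$ all the lower bounds are equalities.

Since there are infinitely many species, we consider solutions with $\sum_\alpha\int|f_\alpha|\,dk<\infty$, for which (\ref{LIN}) is well defined. The derivation of (\ref{NET}) needed only the injectivity of $1+n\Gamma$, which we check next. The existence of a solution in this class is shown in Appendix B. We repeatedly use an elementary property of convex sequences:

(C) If $d_m\ge0$, $d_m=o(m)$, and $2d_m\le d_{m-1}+d_{m+1}$ for $m\ge1$, then $d_m$ is nonincreasing.

Let $0<w_m\le m(m+2)$, and consider $(G+W)I=t\Delta\mu$ for summable $I$. With $v_0=I_0$ and $v_m=w_mI_m$, the rows $m\ge1$ are equivalent to
\begin{equation}
v_{m-1}-v_m=2\sum_{l\ge m}I_l .
\label{TAIL}
\end{equation}
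It follows that $v_m=o(m)$ and
\begin{equation}
v_{m-1}+v_{m+1}=(2+2/w_m)\,v_m .
\label{REC}
\end{equation}
By (C) applied to $|v_m|$, there is at most one such solution for given $v_0$.

To construct it, put $r_{N+1}=0$ and $r_m=1/(2+2/w_m-r_{m+1})$. Induction gives $0<r_m\le m/(m+1)$, and shows that $r_m$ increases with $N$ and is nondecreasing in each $w_l$. In the limit $N\to\infty$, the sequence $v_m=v_0r_1\cdots r_m$ solves (\ref{REC}), has one sign, and tends to zero. Summing (\ref{REC}) shows that $I$ is summable and satisfies (\ref{TAIL}).

The row $\alpha=0$ now reads
\begin{equation}
\Delta\mu=(1+w_0)I_0-\sum_{m\ge1}I_m=\big(\tfrac12+w_0+\tfrac12r_1\big)I_0 .
\label{ROW}
\end{equation}
Taking $\Delta\mu=0$ and $W=\eta(k)$ proves the required injectivity. For $n=n^\infty$ the row $\alpha=0$ of $1+n\Gamma$ gives $I_0=0$ directly, with the same conclusion. The resistance $R=1/\sigma$, in units of $h/e^2$, is therefore
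\begin{equation}
R=\frac12+w_0+\frac12\,
\cfrac1{2+\dfrac2{w_1}-\cfrac1{2+\dfrac2{w_2}-\cfrac1{2+\dfrac2{w_3}-\cdots}}}\ .
\label{ELEC}
\end{equation}
This expresses the entire crossover through the equilibrium quantities (\ref{W}).

Let us derive bounds from it. For $w_m=(m+y)^2-1$ the decaying solution of (\ref{REC}) is $v_m=1/(m+y)$, so $r_1=y/(1+y)$. From now on take $z$ and $y$ at a maximum $x_0$ of $V$. The monotonicity of (\ref{ELEC}) and the inequalities (\ref{BOUNDS}) give
\begin{equation}
\frac12+\frac{y}{1+y}\Big(\frac12+\frac1z\Big)\le R\le\frac34+\frac1{2z}.
\label{SQUEEZE}
\end{equation}
Since $y\ge1/(1+z)$, we obtain for all profiles and temperatures
\begin{equation}
R_{\rm free}\le R\le R_{\rm free}+\frac14,\qquad R_{\rm free}=\frac{1+z^{-1}}2 .
\label{SHARP}
\end{equation}
The lower bound is attained for $c\equiv0$. The sum over all strings then reproduces the Landauer formula $\sigma=2z/(1+z)$, which is a check on (\ref{ELEC}).

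The upper bound is also sharp. Appendix A gives $\ell_0\le\ln[1+z(2+z)e^{-k^2/T}]$, and clearly $-\ln y\le\|\ell_0\|_1/2c$. Hence $y\to1$ as $c(x_0)\to\infty$, and the two sides of (\ref{SQUEEZE}) meet.

More precisely, for $E_F\equiv\mu-V(x_0)\ge T$ we have $\|\ell_0\|_1=O(E_F^{3/2}/T)$. In terms of the strong-coupling exchange energy $J=4E_F^{3/2}/[3\pi c(x_0)]$ \cite{MAT}, this yields
\begin{equation}
R=\frac34+O(J/T)+O(e^{-E_F/T}).
\label{PLATEAU}
\end{equation}
\emph{In the spin-incoherent regime $J\ll T\ll E_F$, the conductance is $4e^2/3h$.} With two spin components, the effective charge is $e^*=2e/3$.

We can now see why the conjecture of Ref.~\cite{MM} fails here. As $y\to1$ we have $n_m^*\to n_m^\infty$, so every spin channel does close. However, the last term of (\ref{IJ}) remains, and (\ref{REC}) gives
\begin{equation}
I_m=\frac{I_0}{m(m+1)(m+2)},\qquad \sum_m mI_m=\frac{I_0}2,\qquad \sum_mI_m=\frac{I_0}4 .
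\end{equation}
These currents describe the disordered spins carried along by the charges. By (\ref{ROW}) they lower the resistance from $1$ to $3/4$. In a fully polarized wire, which is the comparison problem of Ref.~\cite{MM}, one would have $I_m=0$, and (\ref{ROW}) would give $R=1$. We note that Matveev's explicit XY calculation \cite{MAT} also saturates at an excess resistance of $1/4$.

Finally, consider $T\to0$ with $E_F>0$ and $c(x_0)>0$. The local spinon bandwidth $\Delta(x)$ is determined by
\begin{equation}
U=(\mu-V-k^2+s*a_1*U)_+,\qquad \Delta(x)=(s*U)(0),
\label{ZERO}
\end{equation}
where $(v)_+=\max(v,0)$. Let $\Delta_*=\min_x\Delta(x)$. Appendix C shows that $w_1=2e^{-\Delta_*/T}[1+o(1)]$ and $w_0=O(e^{-2\Delta_*/T})$. Since $r_1=w_1/2+O(w_1^2)$, we find
\begin{equation}
R=\frac12+\frac12\,e^{-\Delta_*/T}\,[1+o(1)] .
\label{LOW}
\end{equation}
At strong coupling $U\to(E_F-k^2)_+$ at $x_0$, so that $\Delta(x_0)\simeq\pi J/2$, which is Matveev's activation energy. The prefactor is $h/2e^2$ at every coupling.

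\section{Summary and discussions}

We have obtained the linear transport coefficients of a slowly varying multicomponent wire at all temperatures. The dressed charge matrix in (\ref{OLD}) is replaced by an operator belonging to the leads, and the interior only selects the open channels. For ideal leads this amounts to replacing $G$ by $\bar G+W$. For electrons it gives the crossover (\ref{ELEC}), the sharp bounds (\ref{SHARP}), the plateau (\ref{PLATEAU}) and the activation law (\ref{LOW}).

These results are exact consequences of the linearized kinetic equation. That equation describes a locally integrable wire whose profile is smooth on all microscopic and thermal lengths. Abrupt contacts, spin relaxation, and the equilibration caused by nonintegrable interactions are outside its scope, and we do not exclude a plateau at $e^2/h$ in those situations.

Monte Carlo calculations for spin-incoherent Hubbard chains found about $1.5\,e^2/h$ for four sites and a slower decrease for longer chains \cite{SYL}. Such short chains do not test the adiabatic limit. Our plateau, two thirds of $2e^2/h$, is close to the observed 0.7 structure reviewed in Ref.~\cite{MM}, but we do not claim to explain that effect. A long smooth channel for cold fermionic atoms would be a more direct test.

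\appendix

\section{Equilibrium state of the electron gas}

Set $a_0=\delta$ and $A_{0l}=0$. Fourier transformation gives, for $m,l\ge1$,
\begin{equation}
a_m=s*(a_{m-1}+a_{m+1}),\quad
A_{ml}-s*(A_{m-1,l}+A_{m+1,l})=\delta_{ml}\,\delta,\quad s*A_{1l}=a_l .
\label{ID}
\end{equation}
Let $B_m=\ln(1+\eta_m)$ for $m\ge1$, $B_0=-\ell_0$, and $F(v)=\ln(1+e^v)$. The string equations in (\ref{TBA}) are $B_m=a_m*B_0+\sum_lA_{ml}*\ell_l$. We work in the class $\sum_\alpha\|\ell_\alpha\|_\infty<\infty$, so that $\|B_m\|_\infty=o(m)$. By (\ref{ID}), Eq.~(\ref{TBA}) takes the standard form \cite{TAK}
\begin{align}
B_m&=F\big(s*(B_{m-1}+B_{m+1})\big),\qquad m\ge1,\label{SPIN}\\
\ell_0&=F(\ln z-k^2/T+S),\qquad S=\sum_{m\ge1}a_m*\ell_m=s*(a_1*\ell_0+B_1).\label{CHARGE}
\end{align}
Conversely, a solution of (\ref{SPIN}) with these growth properties satisfies the original string equations. This follows by applying (C) to the sup norm of the difference of their two sides, which vanishes at $m=0$.

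We solve the system by monotone iteration, in the manner of Yang and Yang \cite{YY}. Take a continuous even trial function $\ell_0$, nonincreasing in $|k|$, with $0\le\ell_0\le2\ln(1+z)$. Then $y\ge1/(1+z)$ and $\ln y\le s*B_0\le0$.

The right side of (\ref{SPIN}) preserves order. The constants $2\ln(m+y)$ form a subsolution and $2\ln(m+1)$ a supersolution. Iteration from the latter therefore decreases to a solution between them. Convolution with $s$ or $a_m$ preserves evenness and monotonicity in $|k|$, so each $B_m$ is nondecreasing and $S$ is nonincreasing in $|k|$. The functions are continuous: for $c>0$ because $s$ is smooth, and for $c=0$ because $B_m=2\ln(m+e^{-\ell_0/2})$. A telescoping product gives
\begin{equation}
\ln2\le S\le\ln\frac{1+y}y\le\ln(2+z).
\label{SB}
\end{equation}
Hence (\ref{CHARGE}) maps the set of trial functions into itself.

For two trial functions let $d_m$ be the sup norm of the difference of $B_m$. Since $F'\le1$, (C) shows that $d_m$ is nonincreasing. Since $\eta_1\le3$, we have $F'\le3/4$ in the equation for $B_1$, and thus $d_1\le\frac34d_0$. The new functions $\ell_0$ differ by at most $(d_0+d_1)/2\le\frac78d_0$. The map is a contraction, so a solution exists. The estimate holds for any two solutions in the stated class, which proves uniqueness. The bounds (\ref{BOUNDS}) follow from those on $B_m$ and from (\ref{SB}).

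The term $k^2/T$ makes $\ell_0$ strictly decreasing in $|k|$, and (\ref{SPIN}) passes strict monotonicity to $B_1,B_2,\dots$ in turn. As $|k|\to\infty$ we have $\ell_0\to0$, and (C) gives $n_m^\infty=(m+1)^{-2}$. The solution is smooth in $k$ for $c>0$. For $c=0$ it is explicit, with $\ell_0=2\ln(1+ze^{-k^2/T})$.

For continuity in $(c,z)$, let $d_m$ be the upper limit of the difference in sup norm as the parameters approach given values. Each $B_m$ is uniformly continuous in $k$, so the change of the kernels contributes nothing in the limit, even at $c=0$. Also $d_m\le2/m$ for $m\ge1$. The inequalities above then hold again and give $d_m=0$.

\section{Existence of the stationary solution}

Define $I$ by (\ref{NET}), and $\phi$ by (\ref{IBC}) and continuation along level curves, with $\phi=0$ on curves that reach neither lead. This $\phi$ is bounded uniformly in the species, because $(\Gamma I)_m=-v_m-I_m$. We must find a summable $f$ that satisfies (\ref{LIN}) at each $x$.

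For $p=1,\infty$ let $X_p$ be the space with norm $|h|_p=\sup_{m\ge0}(m+1)^2\|h_m\|_p$. We first solve $f+nK*f=h$ in $X_p$. Introduce $\xi_0=f_0$ and $\xi_m=a_m*f_0-\sum_lA_{ml}*f_l$. By (\ref{ID}) the equation becomes
\begin{equation}
\xi_0=n_0\,s*(a_1*\xi_0-\xi_1)+h_0,\qquad
\xi_m=(1-n_m)\,s*(\xi_{m-1}+\xi_{m+1})-h_m,
\label{XI}
\end{equation}
with $f_m=(n_m\xi_m+h_m)/(1-n_m)$ for $m\ge1$.

We have $1-n_m\le1-(m+1)^{-2}$. The numbers $D_m=1+4/(m+1)$ satisfy
\begin{equation}
D_0=\frac{D_0+D_1}2+1,\qquad
D_m=\Big[1-\frac1{(m+1)^2}\Big]\frac{D_{m-1}+D_{m+1}}2+\frac1{(m+1)^2}.
\end{equation}
The Neumann series for (\ref{XI}) is therefore majorized, and converges with $\|\xi_m\|_p\le D_m|h|_p$. Since $n_m\le(m+y)^{-2}$, we get $|f|_p\le C|h|_p$.

The resulting $f$ reproduces $\xi$ through its definition. The discrepancy is $O(\ln m)$, vanishes at $m=0$, and is therefore zero by (C). The solution is unique in $X_p$, since for $h=0$ the norms $d_m=\|\xi_m\|_p$ obey $d_1\le\frac34d_0$ and $d_0\le(d_0+d_1)/2$ as in Appendix A.

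Now put $\Lambda=\frac12\,{\rm sgn}*(-\phi n')$. By (\ref{BOUNDS}), $\|n_m'\|_1=O(m^{-3})$, so $\Lambda\in X_\infty$. Solve $\Phi+nK*\Phi=\Lambda$ and set $\chi=-K*\Phi$. The bound on $\xi$ shows that $\chi$ is bounded uniformly in the species, and it is continuous in $k$. For the difference quotient $\nabla_\tau$ with step $\tau$ we have
\begin{equation}
\nabla_\tau\Phi+nK*\nabla_\tau\Phi=\nabla_\tau\Lambda+(\nabla_\tau n)\,\chi(k+\tau).
\end{equation}
The right side lies in $X_1\cap X_\infty$ and converges in $X_1$ as $\tau\to0$. The Neumann series is the same in both spaces. Hence $f=\Phi'$ exists in $X_1$, and $f=-\phi n'+(n\chi)'$.

Adding the limits $k\to\pm\infty$ of the equation for $\Phi$ shows that $1+n^\infty\Gamma$ annihilates $\Phi(\infty)+\Phi(-\infty)$. This vector is therefore zero, and integration by parts gives $\theta*f=\chi$. So (\ref{LIN}) holds. Finally, $\int f\,dk$ and the prescribed $I$ both satisfy (\ref{IJ}), and so they coincide. The boundary conditions (\ref{IBC}) are thus fulfilled.

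\section{Low temperatures}

Equation (\ref{ZERO}) has a unique bounded solution, because $s*a_1$ is positive with integral $1/2$. We compare it with (\ref{CHARGE}). Using $0\le TF(v/T)-(v)_+\le T\ln2$ and $0\le s*B_1\le\ln2$, we find $\|T\ell_0-U\|_\infty\le4T\ln2$. In particular, $\Delta(x)$ is continuous and $U$ is nonincreasing in $|k|$. Since $U(0)\ge2\Delta(x)$, we have, uniformly in $x$,
\begin{equation}
\ln\eta_1(x,0)=-\Delta(x)/T+O(1),\qquad \eta_0(x,0)=O(e^{-2\Delta_*/T}).
\label{ROUGH}
\end{equation}

Where $c=0$, we have $\Delta=\mu-V\ge E_F$. At $x_0$ we have $\Delta<U(0)/2\le E_F$. Every minimum of $\Delta$ therefore has $c>0$. Consider any sequence $T\to0$ and $x\to x_*$ with $c(x_*)>0$.

At $x_*$ the function $s*U$ is positive for all $k$, so $B_1\to0$ pointwise. Put $d_m=\sup_k\limsup B_m(k)-2\ln m$. These numbers are nonnegative and tend to zero, and $d_1=0$. By (\ref{SPIN}) and Fatou's lemma, $2d_m\le d_{m-1}+d_{m+1}$ for $m\ge2$. By (C) they all vanish. Hence $B_2\to\ln4$ and $(s*B_2)(0)\to\ln2$.

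It remains to sharpen the estimate of $\ell_0$. Let $v=-T\ln\eta_0$, and let $k_0$ be its positive zero. Since $v+k^2$ is nonincreasing in $|k|$, we have $|v|\ge(|k|-k_0)^2$. Thus
\begin{equation}
\|T\ell_0-(v)_+\|_1\le T\int e^{-|v|/T}dk=O(T^{3/2}).
\end{equation}
Both $(v)_+$ and $U$ are supported in a fixed interval, on which $s*B_1\to0$ boundedly. Comparing (\ref{CHARGE}) with (\ref{ZERO}) again gives
\begin{equation}
\|T\ell_0-U\|_1\le\tfrac12\|T\ell_0-U\|_1+o(T).
\end{equation}
Since $s\le1/2c$, it follows that $(s*\ell_0)(0)=\Delta(x)/T+o(1)$. Therefore
\begin{equation}
\eta_1(x,0)=2e^{-\Delta(x)/T}[1+o(1)] .
\end{equation}
Taking $x$ at a minimum of $\Delta$ bounds $w_1$ from below. By (\ref{ROUGH}), the points that maximize $\eta_1(x,0)$ approach the minima of $\Delta$, which gives the matching upper bound. We conclude that $w_1=2e^{-\Delta_*/T}[1+o(1)]$.

\end{document}
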